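\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cO}{\mathcal{O}}

\title{Loewy lengths of centers of blocks\\ and centers of defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $B$ be a block of a finite group over an algebraically closed field $F$ of characteristic $p$, with an arbitrary defect group $D$ and inertial quotient $I$. By a theorem of Broué, the fixed point algebra $F\Z(D)^I$ is a quotient of the center $ZB$. We prove that the Loewy lengths of these two algebras agree up to a factor which does not depend on $p$. The factor is polynomial in the defect and exponential in $\log_p|D:\Z(D)|$, and exponential growth cannot be avoided. The main step is a version of Brauer's min-max theorem which is uniform in $p$. As an application we obtain the order of magnitude of the Loewy length of $ZB$ for all blocks of a given defect.
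\end{abstract}

\section{Introduction}

Let $G$ be a finite group, let $F$ be an algebraically closed field of characteristic $p>0$, and let $B$ be a block of $FG$ with defect group $D$ of order $p^d$. We denote the center of $B$ by $ZB$ and its radical by $JZB$. The \emph{Loewy length} $LL(ZB)$ is the least $l\ge1$ with $(JZB)^l=0$. We are interested in how far this number is governed by the local structure of $B$.

Several upper bounds are known. Okuyama~\cite{Okuyama} proved $LL(ZB)\le|D|$, and Otokita~\cite{Otokita1,Otokita3} obtained bounds involving the exponent of $D$. Külshammer and Sambale~\cite{KS} showed that $LL(ZB)\le LL(FD)$ if $D$ is abelian. For non-abelian $D$, the three authors proved $LL(ZB)<\min\{p^{d-1},4p^{d-2}\}$ in \cite{KOS}.

Much less is known about lower bounds. Let $(D,b_D)$ be a maximal $B$-subpair, and let $I(B):=\N_G(D,b_D)/D\C_G(D)$ be the \emph{inertial quotient}. By Broué~\cite[Proposition~(III)1.1]{Broue}, the Brauer homomorphism $\Br_D$ induces an isomorphism
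\begin{equation}\label{broue}
ZB/(ZB\cap\Ker(\Br_D))\cong F\Z(D)^{I(B)}.
\end{equation}
Hence $LL(ZB)$ is at least the Loewy length $z$ of the algebra on the right. This is the source of the lower bound in \cite{Otokita2}. The number $z$ also occurs in \cite[Proposition~3]{KS}, and $LL(ZB)=z$ holds for certain blocks with abelian defect groups by \cite[Corollary~5]{KS}. In general, however, the upper bounds quoted above can exceed $z$ by a power of $p$. Moreover, $ZB$ need not be isomorphic to the center of the Brauer correspondent of $B$ (see \cite{Schwabrow}).

Our main theorem shows that Broué's quotient nevertheless gives the right order of magnitude for every block.

\begin{Theorem}\label{main}
Let $B$ be a block of $FG$ with defect group $D$ of order $p^d>1$. Let $|D:\Z(D)|=p^n$ and $z:=LL(F\Z(D)^{I(B)})$. Then
\[z\le LL(ZB)\le 2(d+1)^2\Bigl(\frac72\Bigr)^{n}\max\{z,2^n\}.\]
In particular, $1\le LL(ZB)/z\le 2(d+1)^2\,7^n$.
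\end{Theorem}

In Proposition~\ref{weights} we estimate $z$ in terms of the degrees of the polynomial invariants of $I(B)$. For instance, suppose that $\Z(D)$ is elementary abelian, and let $\delta$ be the least degree of a non-constant invariant of $I(B)$ on $F\otimes_{\mathbb F_p}\Z(D)$. Then $LL(ZB)$ equals $1+p/\delta$ up to a factor bounded in terms of $d$ alone.

Behind Theorem~\ref{main} lies a statement about character values. For $U\subseteq G$ let $U^+$ be the sum of the elements of $U$. Let $\omega_\chi$ be the central character of $\chi\in\Irr(B)$, and let $v$ be the $p$-adic valuation with $v(p)=1$. If $g$ lies in the conjugacy class $K$ and $\C_G(g)$ contains no conjugate of $D$, then Brauer's min-max theorem says that $v(\omega_\chi(K^+))>0$. The field of values only yields the lower bound $1/\phi(\exp D)$, where $\phi$ is Euler's function, and this tends to $0$ as $p$ grows. We show that the valuation stays away from $0$.

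\begin{Theorem}\label{minmax}
Let $B$ be a block of $FG$ with defect group $D$ of order $p^d$.
\begin{enumerate}[(i)]
\item If $g\in G$ and $\C_G(g)$ contains no conjugate of $D$, then
\[v\Bigl(\frac{|G:\C_G(g)|\,\chi(g)}{\chi(1)}\Bigr)\ge 7^{-d}\qquad\text{for all }\chi\in\Irr(B).\]
\item The ideal $N:=ZB\cap\Ker(\Br_D)$ satisfies $N^{(d+1)7^d}=0$.
\end{enumerate}
\end{Theorem}

Thus $ZB$ is determined by $\Z(D)$ and $I(B)$ modulo an ideal whose nilpotency index is bounded in terms of the defect.

As in \cite{Otokita1,KS}, we argue by induction over centralizers. The new point is to measure central elements by the valuations of their central characters, and to follow these valuations through the filtration of $ZFG$ by defects. This reduces everything to self-centralizing subpairs, a reduction suggested by Knörr's theorem on vertices~\cite{Knoerr}. The proof of Theorem~\ref{minmax} is elementary. For odd $p$, the proof of Theorem~\ref{main} uses Robinson's conjecture on heights~\cite{FLLMZ}, whose proof depends on the classification of the finite simple groups. Without it we obtain $LL(ZB)\le(d+1)(7/2)^d\max\{z,2^n\}$.

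Our results do not give the exact value of $LL(ZB)$, and they add little for the smallest primes. Their content is the uniformity in $p$. An example at the end of the paper shows that the base $7$ cannot be replaced by a number smaller than $2$ in either theorem. We have not determined the best base.

For standard facts on blocks and subpairs we refer to \cite[Chapters~3 and~4]{Navarro} and \cite[\S\S39--41]{Thevenaz}.

\section{Self-centralizing subpairs}

Let $W$ be the ring of Witt vectors over $F$, and let $\cO$ be obtained from $W$ by adjoining a primitive $|G|_p$-th root of unity. The quotient field of $\cO$ is a splitting field for all subgroups of $G$. A non-unit of $W$ is divisible by $p$. More generally, if $\xi$ is a root of unity of order $p^j$, then
\begin{equation}\label{ramif}
v(\alpha)\ge 1/\phi(p^j)\qquad\text{for every non-unit }\alpha\in W[\xi].
\end{equation}

Let $H\le G$ and $x\in ZFH$. Then $x$ has a lift $\widehat x\in ZWH$, which is unique modulo $p$. For $\psi\in\Irr(H)$ and for a block $b$ of $FH$ we may therefore define
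\[v_\psi(x):=\min\{1,\,v(\omega_\psi(\widehat x))\},\qquad v_b(x):=\min\{v_\psi(x):\psi\in\Irr(b)\}.\]
For $x,y\in ZFH$ we have
\begin{equation}\label{rules}
v_\psi(x+y)\ge\min\{v_\psi(x),v_\psi(y)\},\qquad v_\psi(xy)=\min\{1,\,v_\psi(x)+v_\psi(y)\}.
\end{equation}
The block idempotent $1_b$ lifts to an idempotent of $ZWH$, and $v_\psi(1_b)=0$ for $\psi\in\Irr(b)$. Our first lemma translates between valuations and nilpotency.

\begin{Lemma}\label{translate}
Let $B$ be a block of $FG$ of defect $d$, and let $m$ be a positive integer.
\begin{enumerate}[(i)]
\item If $x\in ZB$ and $x^m=0$, then $v_B(x)\ge 1/m$.
\item If $\mathfrak a$ is an ideal of $ZB$ with $v_B(x)\ge1/m$ for all $x\in\mathfrak a$, then $\mathfrak a^{(d+1)m}=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) follows from \eqref{rules}. For (ii), lift $(d+1)m$ elements of $\mathfrak a$ to $ZWG$, and let $y$ be the product of these lifts and the lifted block idempotent. Then $v(\omega_\chi(y))\ge d+1$ for $\chi\in\Irr(B)$ and
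\[y=\sum_{\chi\in\Irr(B)}\omega_\chi(y)e_\chi,\qquad\text{where}\quad e_\chi=\frac{\chi(1)}{|G|}\sum_{g\in G}\chi(g^{-1})g.\]
Since $p^de_\chi\in\cO G$, it follows that $y\in p\cO G\cap WG=pWG$.
\end{proof}

Next we need an estimate for orbit sums. Its second half is an argument of Chevalley--Warning type.

\begin{Lemma}\label{orbit}
Let a $p$-group $R$ act on an abelian $p$-group $A$ such that $|A:\C_A(R)|\le p^n$. Let $\Omega\subseteq A$ be an orbit of length greater than $1$. Then $v(\lambda(\Omega^+))\ge2^{-n}$ for all $\lambda\in\Irr(A)$.
\end{Lemma}
\begin{proof}
Clearly $n\ge1$. Let $u\in\Omega$, and choose $R_1\le R$ containing $\C_R(u)$ with index $p$. Then $\Omega$ is a disjoint union of $R$-translates of the $R_1$-orbit of $u$. Since $\lambda$ is arbitrary, it suffices to treat this orbit. So let $\Omega=\{u^{\sigma^i}:0\le i<p\}$ with $\sigma\in R_1\setminus\C_R(u)$.

Let $U:=\langle\Omega\rangle$ and $V:=U^{\sigma-1}\cong U/\C_U(\sigma)$. Then $\sigma^p$ acts trivially on $U$, and $|V|\le p^n$. Hence $V$ is annihilated by $(\sigma-1)^n$ and by $1+\sigma+\ldots+\sigma^{p-1}$. Modulo the latter element, $p$ is a multiple of $(\sigma-1)^{p-1}$. So the exponent of $V$ divides $p^j$ where $j:=\lceil n/(p-1)\rceil$. We have $\lambda(\Omega^+)=\lambda(u)S$ with
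\[S:=\sum_{i=0}^{p-1}\lambda(u^{\sigma^i-1}).\]
This is a sum of $p$ roots of unity of order dividing $p^j$, and hence a non-unit.

Suppose first that $j\ge2$. Then $n\ge(j-1)(p-1)+1$. From $p(p-1)\le2^p$ and $p\le2^{p-1}$ we get $\phi(p^j)\le2^{(j-1)(p-1)+1}\le2^n$. The claim follows from \eqref{ramif}.

Now let $j=1$, that is, $n\le p-1$. Let $\xi$ be a primitive $p$-th root of unity. On $U$ we have $\sigma^i-1=\sum_{t=1}^n\binom it(\sigma-1)^t$. Therefore $\lambda(u^{\sigma^i-1})=\xi^{h(i)}$ for a polynomial $h$ over $\mathbb F_p$ of degree at most $n$. Let $\pi:=\xi-1$, so that $v(\pi)=1/(p-1)$. Then
\[S\equiv\sum_{k=0}^{p-2}\pi^k\sum_{i\in\mathbb F_p}\binom{h(i)}{k}\pmod p.\]
The inner sum runs over the values of a polynomial of degree at most $kn$. It vanishes in $\mathbb F_p$ whenever $kn<p-1$. Thus $v(S)\ge1/n\ge2^{-n}$.
\end{proof}

Recall that a \emph{$B$-subpair} $(Q,b)$ consists of a $p$-subgroup $Q\le G$ and a block $b$ of $F\C_G(Q)$ with $\Br_Q(1_B)1_b=1_b$. It is \emph{self-centralizing} if $\Z(Q)$ is a defect group of $b$. In that case, multiplication by $1_b$ is an isomorphism $F\Z(Q)\to Zb$. We fix a maximal $B$-subpair $(D,b_D)$. Every $B$-subpair is conjugate to one of the subpairs $(Q,b_Q)\le(D,b_D)$. If $(Q,b_Q)$ is self-centralizing, then $\C_D(Q)=\Z(Q)$, and $(R,b_R)$ is self-centralizing for $Q\le R\le D$. For such $Q$ we define $\beta_Q\colon ZB\to F\Z(Q)$ by
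\[\beta_Q(x)1_{b_Q}=\Br_Q(x)1_{b_Q}.\]
The map $\beta_D$ induces the isomorphism \eqref{broue}.

Let $m$ be a positive integer. We call $x\in ZFG$ \emph{$m$-small for $B$} if $v_b(\Br_Q(x))\ge1/m$ for all self-centralizing $B$-subpairs $(Q,b)$.

\begin{Proposition}\label{small}
Let $|D:\Z(D)|=p^n$, and let $m\ge2^n$ be an integer. If $x\in ZB$ and $\beta_D(x)^m=0$, then $x$ is $m$-small for $B$.
\end{Proposition}
\begin{proof}
By conjugation it suffices to consider self-centralizing subpairs $(Q,b_Q)\le(D,b_D)$. Every $\psi\in\Irr(b_Q)$ lies over a unique $\lambda\in\Irr(\Z(Q))$, and then $v_\psi(\Br_Q(x))=v_\lambda(\beta_Q(x))$. We show that $v_\lambda(\beta_Q(x))\ge1/m$ for all $\lambda\in\Irr(\Z(Q))$ by induction on $|D:Q|$. For $Q=D$ this follows from $\beta_D(x)^m=0$ and \eqref{rules}.

Now let $Q<R:=\N_D(Q)$. Then $1_{b_Q}$ is $R$-invariant and $\Br_R(1_{b_Q})1_{b_R}=1_{b_R}$. In particular, $\beta_Q(x)$ is $R$-invariant. Applying $\Br_R$ to the equation defining $\beta_Q(x)$ gives
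\[\Br_R(\beta_Q(x))1_{b_R}=\Br_R(x)1_{b_R}.\]
Since $\C_{\Z(Q)}(R)=\Z(R)$, we conclude that $\Br_R(\beta_Q(x))=\beta_R(x)$. Hence $\beta_Q(x)-\beta_R(x)$ is a linear combination of sums of non-trivial $R$-orbits on $\Z(Q)$. As $\Z(D)\le\Z(R)$, we have $|\Z(Q):\C_{\Z(Q)}(R)|\le p^n$. So Lemma~\ref{orbit} yields $v_\lambda(\beta_Q(x)-\beta_R(x))\ge2^{-n}\ge1/m$. By induction, $v_\lambda(\beta_R(x))\ge1/m$ as well.
\end{proof}

\section{Arbitrary subpairs}

In this section we bound $v_B(x)$ for $m$-small elements $x$. First we check that smallness passes to local blocks.

\begin{Lemma}\label{inherit}
Let $(Q,b)$ be a $B$-subpair with $|Q|=p^i$. Then $\Z(Q)$ has index at most $p^{d-i}$ in a defect group of $b$. If $x$ is $m$-small for $B$, then $\Br_Q(x)$ is $m$-small for $b$.
\end{Lemma}
\begin{proof}
Let $(R,b')$ be a $b$-subpair in $\C_G(Q)$. Then $b'$ is a block of $F\C_G(QR)$, and
\[\Br_{QR}(1_B)1_{b'}=\Br_R(\Br_Q(1_B)1_b)1_{b'}=\Br_R(1_b)1_{b'}=1_{b'}.\]
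So $(QR,b')$ is a $B$-subpair, and $|QR|\le p^d$. If $R$ is a defect group of $b$, then $Q\cap R=\Z(Q)$, and the first claim follows.

Now suppose that $(R,b')$ is self-centralizing. Since $\Z(Q)$ is central in $\C_G(QR)$, it lies in the defect group $\Z(R)$ of $b'$. Hence $\Z(QR)=\Z(Q)\Z(R)=\Z(R)$, and $(QR,b')$ is self-centralizing too. This proves the second claim, because $\Br_R(\Br_Q(x))=\Br_{QR}(x)$.
\end{proof}

For $i\ge0$, let $T_i$ be the span in $ZFG$ of the class sums of those $g\in G$ with $|\C_G(g)|_p\le p^i$. This ideal is the sum of the images of the relative traces $\Tr_R^G\colon(FG)^R\to ZFG$, where $R$ runs through the $p$-subgroups of order at most $p^i$. For $\chi\in\Irr(B)$ we put
\[\gamma_i(\chi):=\min\{v_\chi(y):y\in T_i\}.\]
Then $1\ge\gamma_0(\chi)\ge\gamma_1(\chi)\ge\ldots$, and $\gamma_d(\chi)=0$ because $1_B\in T_d$.

The following lemma is the key step. It says that a jump in this sequence forces $v_\chi(x)$ to be large.

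\begin{Lemma}\label{step}
Let $Z\le\Z(G)$ have order $p^a$, and let $a<i\le d$. Let $x\in ZFG$, and let $s$ be a positive integer such that
\[s\,v_b(\Br_Q(x))\ge i-a+1\]
for all $B$-subpairs $(Q,b)$ with $|Q|=p^i$. Then every $\chi\in\Irr(B)$ satisfies
\[\gamma_{i-1}(\chi)-\gamma_i(\chi)\le s\,v_\chi(x).\]
\end{Lemma}
\begin{proof}
By \eqref{rules}, the minimum $\gamma_i(\chi)$ is attained at a class sum, unless $T_i=0$. We may assume that $\gamma_{i-1}(\chi)>\gamma_i(\chi)$. Then it is attained at the class sum of an element $g$ such that a Sylow $p$-subgroup $Q$ of $\C_G(g)$ has order $p^i$. This class sum is a non-zero scalar multiple of $y:=\Tr_Q^G(g)$, so $v_\chi(y)=\gamma_i(\chi)$. Let $C:=\C_G(Q)$, and note that $g\in C$ and $Z\le\Z(Q)$.

The difference $x^s1_B-\Br_Q(x^s1_B)$ is a sum of relative traces from proper subgroups of $Q$ to $Q$. Therefore
\begin{equation}\label{cong}
x^s1_By=\Tr_Q^G(x^s1_Bg)\equiv y':=\Tr_Q^G\bigl(\Br_Q(x)^s\Br_Q(1_B)\,g\bigr)\pmod{T_{i-1}}.
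\end{equation}
We claim that $v_\chi(y')=1$.

Let $X\in ZWC$ be the product of the $s$-th power of a lift of $\Br_Q(x)$ and the idempotent lifting $\Br_Q(1_B)$. For $\psi\in\Irr(C)$ we have $\omega_\psi(X)=0$, unless $\psi\in\Irr(b)$ for a $B$-subpair $(Q,b)$. By hypothesis it follows that
\begin{equation}\label{valX}
v(\omega_\psi(X))\ge i-a+1\qquad\text{for all }\psi\in\Irr(C).
\end{equation}
The element $y'$ is lifted by $\Tr_{QC}^G(Y)$, where
\[Y:=\Tr_Q^{QC}(Xg)=X\Tr_{\Z(Q)}^C(g)\in ZWC.\]
Expressing $Y$ by the central primitive idempotents of $C$ in characteristic $0$, we obtain
\[Y=\frac1{|\Z(Q)|}\sum_{\psi\in\Irr(C)}\omega_\psi(X)\psi(g)\sum_{h\in C}\psi(h^{-1})h.\]
Let $\rho$ be a matrix representation of $G$ over $\cO$ affording $\chi$. Then $Z$ acts by a linear character $\lambda$. Let $\mathcal T$ be a transversal for $Z$ in $C$. Summing over the cosets of $Z$ removes all $\psi$ which do not lie over $\lambda$, and we get
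\[\rho(Y)=\frac1{|\Z(Q):Z|}\sum_{\psi\in\Irr(C\mid\lambda)}\omega_\psi(X)\psi(g)\sum_{h\in\mathcal T}\psi(h^{-1})\rho(h).\]
Since $|\Z(Q):Z|\le p^{i-a}$, \eqref{valX} shows that all entries of $\rho(Y)$ are divisible by $p$. The same is then true for the scalar matrix $\rho(\Tr_{QC}^G(Y))$, which is a sum of conjugates of $\rho(Y)$ under $\rho(G)$. This proves the claim.

Now \eqref{cong} and \eqref{rules} give
\[\gamma_{i-1}(\chi)\le v_\chi(x^s1_By)\le s\,v_\chi(x)+\gamma_i(\chi).\qedhere\]
\end{proof}

To iterate the lemma we define an increasing sequence of integers by
\[M_0:=1,\qquad M_t:=\sum_{k=1}^t(k+1)M_{t-k}\quad(t\ge1).\]
It begins with $1,2,7,24$. Since $\sum_{k\ge1}(k+1)(2/7)^k=24/25$, induction shows that
\begin{equation}\label{growth}
M_t\le(7/2)^t.
\end{equation}

\begin{Proposition}\label{descent}
Let $Z$ be a central $p$-subgroup of $G$ with $|D:Z|\le p^t$. If $x\in ZFG$ is $m$-small for $B$, then $v_B(x)\ge1/(mM_t)$.
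\end{Proposition}
\begin{proof}
We argue by induction on $t$, for all groups at once. Let $|Z|=p^a$. We may assume that $t=d-a$. If $t=0$, then $(Z,B)$ is a self-centralizing subpair and $\Br_Z(x)=x$, so the claim holds by definition. Let $t>0$ and $\chi\in\Irr(B)$.

We first show that $\gamma_a(\chi)=1$. Let $K$ be the class of an element $g$ with $|\C_G(g)|_p\le p^a$. Then $Z$ is the Sylow $p$-subgroup of $\C_G(g)$. Hence the $p$-part $u$ of $g$ lies in $Z$, and $K=uL$ for a $p$-regular class $L$ with defect group $Z<D$. By the min-max theorem~\cite[Theorem~4.4]{Navarro}, $\omega_\chi(L^+)$ is a non-unit. It lies in $W$, because $L$ is $p$-regular. So it is divisible by $p$, and the same holds for $\omega_\chi(K^+)$.

Now let $a<i\le d$, and let $(Q,b)$ be a $B$-subpair with $|Q|=p^i$. By Lemma~\ref{inherit}, we can apply induction to the block $b$ and the central subgroup $\Z(Q)$ of $\C_G(Q)$. This gives $v_b(\Br_Q(x))\ge1/(mM_{d-i})$. So Lemma~\ref{step} applies with $s=m(i-a+1)M_{d-i}$. Summing over $i$, we obtain
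\[1=\gamma_a(\chi)-\gamma_d(\chi)\le v_\chi(x)\sum_{i=a+1}^dm(i-a+1)M_{d-i}=mM_t\,v_\chi(x).\qedhere\]
\end{proof}

If $\Z(D)$ is large, most of these steps can be skipped. Here we use the theorem of Feng, Li, Liu, Malle and Zhang~\cite{FLLMZ}: if $p$ is odd and $\chi\in\Irr(B)$, then $(|G|/\chi(1))_p\ge|\Z(D)|$.

\begin{Proposition}\label{odd}
Let $p$ be odd, $D\ne1$ and $|D:\Z(D)|=p^n$. If $x\in ZFG$ is $m$-small for $B$, then
\[v_B(x)\ge\frac1{m(d+1)(M_0+\ldots+M_n)}.\]
\end{Proposition}
\begin{proof}
Let $\chi\in\Irr(B)$. We have $d-n\ge1$ and $v(|G|/\chi(1))\ge d-n$. If $g$ lies in the class $K$ and $|\C_G(g)|_p\le p^{d-n-1}$, then
\[\omega_\chi(K^+)=\frac{|G|}{\chi(1)}\cdot\frac{\chi(g)}{|\C_G(g)|}\]
is divisible by $p$. Hence $\gamma_{d-n-1}(\chi)=1$.

Let $d-n\le i\le d$. By Lemma~\ref{inherit} and Proposition~\ref{descent}, every $B$-subpair $(Q,b)$ with $|Q|=p^i$ satisfies $v_b(\Br_Q(x))\ge1/(mM_{d-i})$. So Lemma~\ref{step} applies with $Z=1$ and $s=m(d+1)M_{d-i}$. Summing over $i$ yields the claim.
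\end{proof}

\section{Loewy lengths}

\begin{proof}[Proof of Theorem~\ref{minmax}]
Let $|D:\Z(D)|=p^n$ and $x\in N$. Then $\beta_D(x)=0$, so $x$ is $2^n$-small for $B$ by Proposition~\ref{small}. Proposition~\ref{descent} with $Z=1$ and \eqref{growth} imply
\begin{equation}\label{valN}
v_B(x)\ge\frac1{2^nM_d}\ge7^{-d}.
\end{equation}
Now (ii) follows from Lemma~\ref{translate}. In the situation of (i), the class $K$ of $g$ does not meet $\C_G(D)$. Hence $K^+1_B\in N$, and \eqref{valN} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is a consequence of \eqref{broue}. Let $m:=\max\{z,2^n\}$ and $x\in JZB$. Then $\beta_D(x)^z=0$, so $x$ is $m$-small for $B$ by Proposition~\ref{small}. At this point, Proposition~\ref{descent} and Lemma~\ref{translate} already give the bound $LL(ZB)\le(d+1)(7/2)^dm$ mentioned in the introduction.

If $p$ is odd, then Proposition~\ref{odd}, Lemma~\ref{translate} and \eqref{growth} show that
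\[LL(ZB)\le m(d+1)^2(M_0+\ldots+M_n)\le\frac75\,m(d+1)^2\Bigl(\frac72\Bigr)^n.\]

Now let $p=2$. A character $\chi\in\Irr(B)$ vanishes on $g\in G$ unless the $2$-part of $g$ is conjugate to an element of $D$. So $\omega_\chi$ maps $ZWG$ into $W[\xi]$, where $\xi$ has order $\exp D$. By \eqref{ramif}, $v_B(x)\ge1/\exp D$ for all $x\in JZB$. Otokita~\cite[Theorem~3]{Otokita2} proved that $z\ge(\exp\Z(D)+p-2)/(p-1)$, which for $p=2$ reads $z\ge\exp\Z(D)$. Hence Lemma~\ref{translate} yields
\[LL(ZB)\le(d+1)\exp D\le(d+1)2^n\exp\Z(D)\le(d+1)2^nz.\qedhere\]
\end{proof}

The exponent argument used for $p=2$ can be combined with Theorem~\ref{minmax}. It then involves only the exponent of $\Z(D)$, and the exponential term is no longer a factor of it.

\begin{Corollary}
Let $B$ be a block of $FG$ with defect group $D$ of order $p^d$. Then
\[LL(ZB)\le(d+1)\max\{\phi(\exp\Z(D)),\,7^d\}.\]
\end{Corollary}
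\begin{proof}
The algebra $ZB$ is spanned by the elements $K^+1_B$, where $K$ has a defect group contained in $D$. If this defect group is smaller than $D$, then $K^+1_B\in N$. Otherwise, $K$ contains an element whose $p$-part lies in $\Z(D)$. Then $\omega_\chi(K^+)\in W[\xi]$ for $\chi\in\Irr(B)$, where $\xi$ has order $\exp\Z(D)$.

Thus every $x\in JZB$ is a sum $x_1+x_2$, where $x_2\in N$ and $x_1\in JZB$ is a linear combination of elements of the second kind. We have $v_B(x_1)\ge1/\phi(\exp\Z(D))$ by \eqref{ramif}, and $v_B(x_2)\ge7^{-d}$ by \eqref{valN}. Now apply Lemma~\ref{translate}.
\end{proof}

It remains to estimate $z$. Let $A:=\Z(D)\ne1$ and $I:=I(B)$. Since $I$ is a $p'$-group, $A$ is a direct product of $I$-invariant subgroups $A_j$, where $A_j$ is trivial or homocyclic of exponent $p^j$. Let $V_j:=F\otimes_{\mathbb F_p}A_j/A_j^p$. We grade the polynomial ring $P:=\Sym(\bigoplus_jV_j)$ by giving $V_j$ the weight $p^{-j}$. Let $w(B)$ be the least positive weight of a non-zero homogeneous $I$-invariant in $P$.

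\begin{Proposition}\label{weights}
Let $r$ be the rank of $\Z(D)\ne1$, and let $w:=w(B)$. Then $1/w\le z\le\lceil r/w\rceil$.
\end{Proposition}
\begin{proof}
We have $JFA_j/(JFA_j)^2\cong V_j$ as $FI$-modules. By Maschke's Theorem we may identify $V_j$ with an $I$-invariant complement of $(JFA_j)^2$ in $JFA_j$. This gives an $I$-equivariant epimorphism $P\to FA$. Its kernel contains the elements $y^{p^j}$ with $y\in V_j$. Comparing dimensions, we see that it is generated by them. So $FA$ inherits the grading, and $P^I$ maps onto $FA^I$.

All weights occurring in $FA$ are smaller than $r$, while all weights occurring in $(JFA^I)^t$ are at least $tw$. This proves the upper bound. Now let $\theta\in P^I$ be non-zero of weight $w$. The kernel of $P\to FA$ is generated in weight $1$. So the image of $\theta^t$ is non-zero whenever $tw<1$. This proves the lower bound.
\end{proof}

Together with Theorem~\ref{main} this determines the order of magnitude of $LL(ZB)$ for blocks of a given defect.

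\begin{Corollary}
For every prime $p$ and every $p$-block $B$ of defect $d\ge1$ we have
\[\frac1{w(B)}\le LL(ZB)\le2(d+1)^2\,7^d\Bigl(1+\frac d{w(B)}\Bigr).\]
\end{Corollary}

If $\Z(D)$ is elementary abelian, then $w(B)=\delta/p$ with $\delta$ as in the introduction. As a concrete case, let $D$ be extraspecial of order $p^3$, and suppose that $I(B)$ induces a group of order $e$ on $\Z(D)$. Then $z=(p-1)/e+1$. So $LL(ZB)$ equals $p/e$ up to an absolute constant factor, whatever the fusion system of $B$ may be. The bounds in \cite{KS} and \cite{KOS} for this defect group are $p^2-p+1$ and $4p-1$ respectively.

Finally, we show that exponential growth really occurs. Let $\xi$ be a primitive $p$-th root of unity, and let $k\ge2$. Let $A$ be the additive group of $\mathbb Z[\xi]/p^k\mathbb Z[\xi]$, and let $D:=A\rtimes\langle\xi\rangle$ and $B:=FD$. Then $|\Z(D)|=p$, so that $z=p$ and $n=d-1=k(p-1)$. Let $x\in ZB$ be the class sum of the element $1\in\mathbb Z[\xi]/p^k\mathbb Z[\xi]$. Then $\Br_D(x)=0$. Since $A$ is abelian, $x^{p^{k-2}}$ is the sum of the $p$ distinct group elements $p^{k-2}\xi^i$. Hence
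\[LL(ZB)>p^{k-2}=p^{\,n/(p-1)-2}.\]
For $p=2$ the group $D$ is dihedral, and $LL(ZB)/z>2^{n-3}$. For $d\ge4$, a faithful irreducible character of this group takes a central character value $\zeta+\zeta^{-1}$ on the class defining $x$, where $\zeta$ has order $2^{d-1}$. This value has valuation $2^{3-d}$. So the best base in Theorems~\ref{main} and~\ref{minmax} lies between $2$ and $7$.

\end{document}
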